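\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thrm}{Theorem}
\renewcommand\thethrm{\Alph{thrm}}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\uu}{{\mathcal U}}
\newcommand{\vv}{{\mathcal V}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\pp}{{\mathcal P}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\mup}{\mu_{\mathbf p}}

\title{Complete intersection theorems for vectors over unequal alphabets and for product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we solve the diametric problem in Hamming spaces with arbitrary alphabets. Let $2\le q_1\le\ldots\le q_n$ and $1\le t\le n$. We show that a largest family of vectors from $[q_1]\times\ldots\times[q_n]$ in which any two vectors agree in at least $t$ coordinates is obtained, for a suitable $r$, by taking all vectors with at least $t+r$ ones among the first $t+2r$ coordinates. For equal alphabets this is a theorem of Ahlswede and Khachatrian and of Frankl and Tokushige.

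We derive this from a statement about sets: for every product measure on $2^{[n]}$ with all marginals at most $1/2$, the maximum measure of a $t$-intersecting family is attained by a Frankl family. We also identify the optimal $r$. In particular, for $n\ge t+2$, fixing $t$ coordinates is optimal if and only if $\sum_{i\le t}(q_i-1)\le (q_{t+1}-1)(q_{t+2}-1)$.
\end{abstract}

\section{Introduction}

Put $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. We write $2^{[n]}$ for the family of all subsets of $[n]$, and ${[n]\choose k}$ for the family of those of size $k$. A family is \textit{$t$-intersecting} if any two of its members, equal or not, have at least $t$ common elements. Erd\H os, Ko and Rado \cite{EKR} proved that for large $n$ the largest $t$-intersecting family of $k$-sets is a \textit{star}, formed by the $k$-sets containing $t$ fixed elements. For smaller $n$ the star has to compete with the other \textit{Frankl families}
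$$\ff_r:=\{A\subset[n]:\ |A\cap[t+2r]|\ge t+r\},\qquad 0\le r\le (n-t)/2.$$
Whenever we take a maximum over $r$, this is the intended range. The following theorem was conjectured by Frankl \cite{F1}.

\begin{thm*}[Complete Intersection Theorem \cite{AK97}] If $\ff\subset{[n]\choose k}$ is $t$-intersecting, then $|\ff|\le\max_r\big|\ff_r\cap{[n]\choose k}\big|$.
\end{thm*}

One line of research that grew out of these results replaces sets by vectors. A family $\vv\subset[q_1]\times\ldots\times[q_n]$ is called \textit{$t$-intersecting} if any two of its vectors agree in at least $t$ coordinates. In the language of coding theory, $\vv$ is an anticode of Hamming diameter at most $n-t$. For a vector $\mathbf v$ put $I(\mathbf v):=\{i:v_i=1\}$. The natural candidates for the largest $t$-intersecting family are
$$\bb_r:=\{\mathbf v\in[q_1]\times\ldots\times[q_n]:\ I(\mathbf v)\in\ff_r\}.$$
Kleitman \cite{Kl} settled the binary case. Frankl and F\"uredi \cite{FF} conjectured the answer for an arbitrary common alphabet, and their conjecture was confirmed in two independent papers.

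\begin{thrm}[Ahlswede, Khachatrian \cite{AK98}; Frankl, Tokushige \cite{FT}]\label{thmA} Let $q_1=\ldots=q_n\ge 2$. If $\vv$ is a $t$-intersecting family of vectors, then $|\vv|\le\max_r|\bb_r|$.
\end{thrm}

A second, closely related line replaces cardinality by a measure. For $\mathbf p=(p_1,\ldots,p_n)$ and $\ff\subset 2^{[n]}$ put
$$\mup(\ff):=\sum_{A\in\ff}\ \prod_{i\in A}p_i\prod_{i\notin A}(1-p_i).$$

\begin{thrm}[see Bey, Engel \cite{BE} and Filmus \cite{Fi}]\label{thmB} Let $0<p_1=\ldots=p_n\le 1/2$. If $\ff\subset 2^{[n]}$ is $t$-intersecting, then $\mup(\ff)\le\max_r\mup(\ff_r)$.
\end{thrm}

In all three theorems the weight of a set depends only on its size. The same is true of the recent theorem of Gu and Wu \cite{GW} on sets of bounded size. Much less is known when the coordinates are not alike. For $t=1$ the problem for vectors was solved by Berge \cite{Be}, and for measures we have the following result.

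\begin{thrm}[Fishburn, Frankl, Freed, Lagarias, Odlyzko \cite{FFFLO}]\label{thmC} Let $1/2\ge p_1\ge\ldots\ge p_n>0$. If $\ff\subset 2^{[n]}$ is $1$-intersecting, then $\mup(\ff)\le p_1$.
\end{thrm}

For $t\ge 2$ and $q_1\le\ldots\le q_n$, the survey of Borg \cite[Section 5]{Bo} records that $\bb_0$ is optimal if $q_1\ge t+1$, and points out that this may fail for $q_1\le t$. Pach and Tardos \cite{PT} solved the analogous problem for cross-intersecting pairs when $q_1>t+1$, and left a conjecture for smaller alphabets. Recently Wu and Feng \cite{WF} studied intersection problems for non-identical $p_i$, again in ranges where a star is extremal. As far as we know, the maximum for unequal alphabets has remained undetermined outside such ranges.

We determine it for all values of the parameters: Theorems \ref{thmA} and \ref{thmB} stay true for arbitrary $q_i\ge 2$ and arbitrary $p_i\le 1/2$. We also say which $r$ is optimal. The precise statements are given in Section \ref{secres}.

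The proof uses the same shifts as the work of Frankl and Kupavskii \cite{FK} on $\{0,\pm1\}$-vectors, and its last step resembles their argument. They compress a family using up-shifts and $(i,j)$-shifts, group the vectors by their support, so that each group is a cube of signs, and bound the family in each cube using antipodal pairs or the theorems of Katona and Kleitman. What remains is to control the interaction between different cubes. We apply a similar grouping not to the vectors themselves, but to the walks that Frankl \cite{F1,F2} associates with shifted families. The walks with a given absolute value form a cube of signs, and the interaction between the cubes singles out the value of $r$.

The antipodal bound in such a cube is useful only if the signs are unbiased, which is not the case for unequal $p_i$. To repair this, we raise the small $p_i$ to a common level, in such a way that the conjectured maximum barely changes, and then show that an optimal family is symmetric in the remaining coordinates. Here we use weighted forms of two methods of Ahlswede and Khachatrian: pushing-pulling \cite{AK99} in Claims \ref{claconf} and \ref{clasym}, and generating sets \cite{AK97} in Claim \ref{claext}. The device of breaking a tie by an unused coordinate also appears in \cite{ABEK,Fi,GW}.

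\section{Product measures and Frankl families}

From now on $1/2\ge p_1\ge\ldots\ge p_n>0$. It is convenient to work with the odds $\theta_i:=p_i/(1-p_i)$, which satisfy $1\ge\theta_1\ge\ldots\ge\theta_n>0$. Put $w(A):=\prod_{i\in A}\theta_i$ and $w(\ff):=\sum_{A\in\ff}w(A)$. The \textit{weight} $w$ is proportional to $\mup$. Define
$$E_\ell(a):=\sum_{A\in{[\ell]\choose a}}w(A),\qquad \rho_\ell(a):=\frac{E_\ell(a)}{E_\ell(a-1)},\qquad \gamma_s:=\rho_{t+2s}(t+s),\qquad \varphi(x):=1-\frac{t-1}x.$$
Here $E_\ell(a)=0$ for $a\notin[0,\ell]$, and $\rho_\ell(a)$ is defined for $1\le a\le\ell+1$. We need the following classical fact about elementary symmetric polynomials of positive numbers.

\begin{thm*}[Newton's inequalities, see \cite{HLP}] The sequence $\frac a{\ell-a+1}\,\rho_\ell(a)$, $1\le a\le\ell$, is non-increasing. In particular, $\rho_\ell(a)$ is non-increasing in $a$.
\end{thm*}

\subsection{Simple properties of $\rho_\ell(a)$ and $\gamma_s$}

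\begin{prop}\label{prop1} (i) For $1\le a\le\ell$ we have $\theta_\ell\,\frac{\ell-a+1}a\le\rho_\ell(a)\le\frac{\ell-a+1}a$.\\
(ii) Let $t\ge 2$, $a,b\le\ell$ and $a+b=\ell+t$. Then $\rho_\ell(a)\rho_\ell(b)\le\varphi\big(\frac{\ell+t}2\big)^2$, and the inequality is strict if $a\ne b$.
\end{prop}
\begin{proof} For $1\le a\le\ell+1$, double counting gives
\begin{equation}\label{eqdc} aE_\ell(a)=\sum_{B\in{[\ell]\choose a-1}}w(B)\sum_{i\in[\ell]\setminus B}\theta_i.\end{equation}
The inner sum has $\ell-a+1$ terms, each lying between $\theta_\ell$ and $1$. This proves (i). In (ii) we have $a,b\ge t$, $\ell-a+1=b-t+1$ and $\ell-b+1=a-t+1$. Hence (i) gives $\rho_\ell(a)\rho_\ell(b)\le\varphi(a)\varphi(b)$. Finally, $\log\varphi$ is strictly concave for $x\ge t$.
\end{proof}

\begin{prop}\label{prop2} Let $\ell=t+2s\le n-2$. Then $\mup(\ff_{s+1})-\mup(\ff_s)$ has the same sign as $\theta_{\ell+1}\theta_{\ell+2}-\gamma_s$.
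\end{prop}
\begin{proof} A set from $\ff_{s+1}\setminus\ff_s$ has $t+s-1$ elements in $[\ell]$ and contains both $\ell+1$ and $\ell+2$. A set from $\ff_s\setminus\ff_{s+1}$ has $t+s$ elements in $[\ell]$ and contains neither. So the difference is a positive multiple of $\theta_{\ell+1}\theta_{\ell+2}E_\ell(t+s-1)-E_\ell(t+s)$.
\end{proof}

\begin{prop}\label{prop3} Let $t\ge 2$ and $\ell=t+2s\le n-2$. Then $\gamma_{s+1}\ge\min\{\gamma_s,\theta_{\ell+1}\theta_{\ell+2}\}$.
\end{prop}
\begin{proof} Put $a=t+s$, so that $2\le a\le\ell$, and omit the index $\ell$ in $E_\ell$ and $\rho_\ell$. We first show that
\begin{equation}\label{eqrho}\rho(a)-\rho(a+1)\le 1-\frac{\rho(a)}{\rho(a-1)}.\end{equation}
Choose a $k$-subset of $[\ell]$ with probability proportional to its weight, and let $\pi_i(k)$ be the probability that it contains $i$. We have $1-\pi_i(k)=E'(k)/\big(E'(k)+\theta_iE'(k-1)\big)$, where $E'$ is defined as $E$, but for $[\ell]\setminus\{i\}$. By Newton's inequalities, $\pi_i(k)$ is non-decreasing in $k$. By \eqref{eqdc}, $(k+1)\rho(k+1)=\sum_i\theta_i(1-\pi_i(k))$. Since $\theta_i\le 1$ and $\sum_i\pi_i(k)=k$, we get
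$$a\rho(a)-(a+1)\rho(a+1)=\sum_{i=1}^\ell\theta_i\big(\pi_i(a)-\pi_i(a-1)\big)\le 1.$$
Together with Proposition \ref{prop1}(i) this gives
$$\rho(a)-\rho(a+1)\le\frac{\rho(a)+1}{a+1}\le\frac{\ell+1}{a(a+1)}.$$
On the other hand, Newton's inequalities give
$$1-\frac{\rho(a)}{\rho(a-1)}\ge 1-\frac{(a-1)(\ell-a+1)}{a(\ell-a+2)}=\frac{\ell+1}{a(\ell-a+2)}.$$
As $\ell-a+2=s+2\le a+1$, inequality \eqref{eqrho} follows.

Now put $y=\min\{\gamma_s,\theta_{\ell+1}\theta_{\ell+2}\}$ and $g(k)=E(k)-yE(k-1)$. Since $y\le\rho(a)\le\rho(a-1)$, both $g(a)$ and $g(a-1)$ are non-negative. Therefore,
\begin{align*}E_{\ell+2}(a+1)-yE_{\ell+2}(a)&=g(a+1)+(\theta_{\ell+1}+\theta_{\ell+2})g(a)+\theta_{\ell+1}\theta_{\ell+2}\,g(a-1)\\
&\ge g(a+1)+y\,g(a-1)\\
&=E(a-1)\Big[\rho(a)\big(\rho(a+1)-y\big)+y\Big(1-\frac y{\rho(a-1)}\Big)\Big].\end{align*}
The expression in square brackets is a concave function of $y$. It is non-negative at $y=0$ and, by \eqref{eqrho}, at $y=\rho(a)$. Thus it is non-negative for our $y$, which means that $\gamma_{s+1}\ge y$.
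\end{proof}

\subsection{Results}\label{secres}

The main result of the paper is the Complete Intersection Theorem for product measures.

\begin{thm}\label{thm1} Let $n\ge t\ge 1$ and $1/2\ge p_1\ge\ldots\ge p_n>0$. If $\ff\subset 2^{[n]}$ is $t$-intersecting, then
$$\mup(\ff)\le\max_{0\le r\le(n-t)/2}\mup(\ff_r).$$
\end{thm}

Taking $p_i=1/q_i$, we obtain the solution of the diametric problem.

\begin{thm}\label{thm2} Let $n\ge t\ge 1$ and $2\le q_1\le\ldots\le q_n$. If $\vv\subset[q_1]\times\ldots\times[q_n]$ is $t$-intersecting, then
$$|\vv|\le\max_{0\le r\le(n-t)/2}|\bb_r|.$$
\end{thm}

Both bounds are sharp, since $\ff_r$ and $\bb_r$ are $t$-intersecting. The next theorem locates the maximum. In the case of vectors one has $\theta_i=1/(q_i-1)$.

\begin{thm}\label{thm3} The maxima in Theorems \ref{thm1} and \ref{thm2} are attained at the smallest $r\ge 0$ such that $t+2r+2>n$ or $\gamma_r\ge\theta_{t+2r+1}\theta_{t+2r+2}$. In particular, for $n\ge t+2$, the family $\bb_0$ is a largest $t$-intersecting family if and only if
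\begin{equation}\label{eqstar}\sum_{i=1}^t(q_i-1)\le(q_{t+1}-1)(q_{t+2}-1).\end{equation}
\end{thm}

For equal alphabets \eqref{eqstar} is the familiar condition $q\ge t+1$. In general it may hold even if every alphabet has fewer than $t+1$ symbols, as happens for $t=3$ and the sizes $2,2,2,3,3$.\\

\textbf{Remark.} Some upper bound on the $p_i$ is needed in Theorem \ref{thm1}. For $t=1$ and $\mathbf p=(\frac34,\frac23,\frac23,\frac23)$, the sets containing one of $\{1,2\},\{1,3\},\{1,4\},\{2,3,4\}$ form an intersecting family of measure $\frac{43}{54}$, while $\mup(\ff_0)=\frac34$ and $\mup(\ff_1)=\frac{42}{54}$. We also note that we determine the maximum, but do not classify all the families that attain it.

\section{Shifting and walks}

We use the same two operations as in \cite{FK}. The first one acts on vectors and goes back to \cite{Kl,FF}. Fix $i\in[n]$ and a symbol $a\in[2,q_i]$. For a vector $\mathbf v$ with $v_i=a$, let $\mathbf v'$ be obtained by changing this coordinate to $1$. The \textit{up-shift} replaces each such $\mathbf v\in\vv$ by $\mathbf v'$, unless $\mathbf v'$ is already in $\vv$.

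\begin{lem}\label{lemup} For every $t$-intersecting $\vv\subset[q_1]\times\ldots\times[q_n]$ there is a $t$-intersecting $\ff\subset 2^{[n]}$ with $|\vv|\le q_1\cdots q_n\,\mup(\ff)$, where $p_i=1/q_i$.
\end{lem}
\begin{proof} An up-shift preserves the size of $\vv$. The number of agreements of $\mathbf u$ and $\mathbf v$ can drop only if $u_i=v_i=a$ and just one of them, say $\mathbf v$, is replaced. Then $\mathbf u'\in\vv$, and $\mathbf u,\mathbf v'$ have as many agreements as $\mathbf u',\mathbf v$. So the family stays $t$-intersecting. After finitely many up-shifts, $\vv$ is closed under changing coordinates to $1$. Given $\mathbf u,\mathbf v\in\vv$, change $v_i$ to $1$ whenever $u_i=v_i\ne 1$. The new vector agrees with $\mathbf u$ exactly on $I(\mathbf u)\cap I(\mathbf v)$. Hence $\ff=\{I(\mathbf v):\mathbf v\in\vv\}$ is $t$-intersecting, and exactly $q_1\cdots q_n\,\mup(\ff)$ vectors satisfy $I(\mathbf v)\in\ff$.
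\end{proof}

The second operation acts on sets. We write $A+i$ for $A\cup\{i\}$ and $A-j$ for $A\setminus\{j\}$. For $i<j$, the \textit{$(i,j)$-shift} replaces each $A\in\ff$ with $j\in A$, $i\notin A$ by $A-j+i$, unless this set is already in $\ff$. A family is \textit{shifted} if no $(i,j)$-shift changes it. These shifts preserve the $t$-intersecting property, and finitely many of them make any family shifted \cite{EKR,F2}. They do not decrease the weight, because $\theta_i\ge\theta_j$.

With a set $A\subset[n]$ we associate the \textit{walk}
$$h_A(j):=2|A\cap[j]|-j-(t-1),\qquad 0\le j\le n.$$
It starts at $1-t$ and has steps $\pm1$. The value $h_A(j)$ is odd exactly when $j\equiv t\pmod 2$, and $A\in\ff_r$ if and only if $h_A(t+2r)>0$. The sum $h_A(j)+h_B(j)$ is always even. We call $j$ a \textit{witness} for $A,B$ if this sum is at least $2$, that is, if $|A\cap[j]|+|B\cap[j]|\ge j+t$. A family is \textit{admissible} if any two of its members, equal or not, have a witness. The next lemma is due to Frankl (see \cite{F2}).

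\begin{lem}\label{lemwit} Admissible families are $t$-intersecting. Shifted $t$-intersecting families are admissible.
\end{lem}
\begin{proof} The first part is clear. For the second, suppose that $A,B\in\ff$ have no witness, and choose such a pair with $|A\cap B|$ minimal. Let $j$ be the $t$-th smallest element of $A\cap B$. As $j$ is not a witness, some $i<j$ lies outside $A\cup B$. For $i\le k<j$ we have $|A\cap[k]|+|B\cap[k]|\le(k-1)+(t-1)$. So $A-j+i\in\ff$ and $B$ have no witness either, and their intersection is smaller, a contradiction.
\end{proof}

We say that $A$ has a \textit{peak} at $i\in[n]$ if $i\in A$ and $i+1\notin A$. \textit{Lowering} this peak gives the set $A^i:=A-i+(i+1)$ if $i<n$, and $A^n:=A-n$ if $i=n$. Lowering decreases $h_A(i)$ by $2$ and does not change the other values of the walk.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm2} follows from Theorem \ref{thm1} and Lemma \ref{lemup}, since $|\bb_r|=q_1\cdots q_n\,\mup(\ff_r)$ for $p_i=1/q_i$. For $t=1$, Theorem \ref{thm1} is contained in Theorem \ref{thmC}. So let $t\ge 2$. Denote by $r^*$ the smallest $r$ that maximizes $\mup(\ff_r)$, and put $m:=t+2r^*$ and $c:=t+r^*$.

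\subsubsection*{Raising the small probabilities}

\begin{cla}\label{clanorm} It is enough to prove Theorem \ref{thm1} in the case when $n-t$ is odd and
\begin{equation}\label{eqnorm}\theta_m=\theta_{m+1}=\ldots=\theta_n=:\lambda.\end{equation}
\end{cla}
\begin{proof} If $n-t$ is even, add one more element with odds $0$. This does not change the range of $r$ or the measures of the Frankl families. For $\lambda\in[0,1]$ let $\mu^\lambda$ be the product measure with odds $\max\{\theta_i,\lambda\}$, and put $M(\lambda)=\max_r\mu^\lambda(\ff_r)$. Fix $\varepsilon>0$. If $M(1)\le M(0)+\varepsilon$, take $\lambda=1$. Otherwise, by continuity, we can take $\lambda\in(0,1)$ with $M(\lambda)=M(0)+\varepsilon$.

We check that $\mu^\lambda$ satisfies \eqref{eqnorm}, with $r^*$ and $m$ defined for $\mu^\lambda$. This is clear for $\lambda=1$. In the other case $\theta_m<\lambda$, since otherwise the first $m$ odds would be unchanged and we would have $M(\lambda)=\mu^0(\ff_{r^*})\le M(0)$.

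Let $\ff$ be $t$-intersecting, and let $\ff^\uparrow$ consist of all supersets of its members. Then $\ff^\uparrow$ is $t$-intersecting, and its measure is non-decreasing in each of the odds. The special case of the theorem gives $\mup(\ff)\le\mu^\lambda(\ff^\uparrow)\le M(\lambda)\le M(0)+\varepsilon$. Now let $\varepsilon\to 0$.
\end{proof}

For the rest of the section $n-t$ is odd and \eqref{eqnorm} holds. In particular, $m\le n-1$.

\begin{cla}\label{clanum} If $r^*\ge 1$, then $\varphi(c-1)<\lambda$, and $\gamma_s<\theta_{m-1}\lambda$ for all $0\le s<r^*$.
\end{cla}
\begin{proof} By the choice of $r^*$ and Proposition \ref{prop2}, $\gamma_{r^*-1}<\theta_{m-1}\lambda$. By Proposition \ref{prop1}(i), $\gamma_{r^*-1}\ge\theta_{m-2}\frac{r^*}{c-1}\ge\theta_{m-1}\varphi(c-1)$, which gives the first inequality. For $s\le r^*-2$ we have $\theta_{t+2s+1}\theta_{t+2s+2}\ge\theta_{m-1}\lambda$. So, by Proposition \ref{prop3}, $\gamma_{s+1}<\theta_{m-1}\lambda$ implies $\gamma_s\le\gamma_{s+1}$. The second inequality follows by downward induction.
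\end{proof}

\subsubsection*{The structure of an optimal family}

Among the admissible families of maximum weight, choose a family $\uu$ with the smallest value of
$$\Phi(\uu):=\sum_{A\in\uu}\sum_{j=0}^nh_A(j).$$
By shifting and Lemma \ref{lemwit}, $\uu$ has maximum weight among all $t$-intersecting families. Our task is to show that $\mup(\uu)\le\mup(\ff_r)$ for some $r$.

If $A\in\uu$ and $h_B\ge h_A$ everywhere, then $\uu\cup\{B\}$ is admissible, so $B\in\uu$. Thus $\uu$ is shifted and closed under taking supersets.

\begin{cla}\label{clapeak} Suppose that $A\in\uu$ has a peak at $i\ge m$ and $h_A(i-1)\ne 0$. Then $A^i\in\uu$.
\end{cla}
\begin{proof} Fix $i\ge m$. Let $\pp_d$ consist of the sets $A\in\uu$ with a peak at $i$, $h_A(i-1)=d$ and $A^i\notin\uu$. For $d\ne 0$ put
$$\uu_d:=(\uu\setminus\pp_{-d})\cup\{A^i:A\in\pp_d\}.$$
We show that $\uu_d$ is admissible. Suppose that $A\in\pp_d$, $B\in\uu$, and $i$ is the only witness for $A,B$. The function $h_A+h_B$ has steps $0,\pm2$, so it equals $2$ at $i$ and $0$ at the neighbours of $i$. Hence $B$ has a peak at $i$ and $h_B(i-1)=-d$. Moreover, $A$ and $B^i$ have no witness, so $B^i\notin\uu$ and $B\in\pp_{-d}$. Consequently, any $A\in\pp_d$ and $B\in\uu\setminus\pp_{-d}$ have a witness other than $i$. It remains a witness after lowering one or both of the sets at $i$. Since $\pp_d\subset\uu\setminus\pp_{-d}$, this covers all pairs involving a new set.

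By \eqref{eqnorm}, lowering at $i$ multiplies the weight by $1$ if $i<n$, and by $1/\lambda\ge 1$ if $i=n$. Therefore, $w(\uu_d)+w(\uu_{-d})\ge 2w(\uu)$, and both families have maximum weight. But
$$\Phi(\uu_d)+\Phi(\uu_{-d})=2\Phi(\uu)-2|\pp_d|-2|\pp_{-d}|.$$
By the choice of $\uu$, we get $\pp_d=\emptyset$.
\end{proof}

As $n-t$ is odd, $h_A(n-1)$ is odd for every $A$. So Claim \ref{clapeak} with $i=n$ shows that \textit{membership in $\uu$ does not depend on the element $n$}.

Let $\ell$ be the largest integer such that $\uu$ is invariant under all permutations of $[\ell]$. In the next two claims we consider the possibility that $\ell<m$. In that case, for $1\le a\le\ell$ and $T\subset[\ell+2,n]$, put
$$\oo_a(T):=\Big\{R\cup T:R\in{[\ell]\choose a}\Big\},\qquad \oo'_a(T):=\Big\{R\cup\{\ell+1\}\cup T:R\in{[\ell]\choose a-1}\Big\}.$$
Each of these families is either contained in $\uu$ or disjoint from it. Since $\uu$ is shifted, $\oo'_a(T)\subset\uu$ implies $\oo_a(T)\subset\uu$. Define
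$$\TT_a:=\{T:\ \oo_a(T)\subset\uu,\ \oo'_a(T)\cap\uu=\emptyset\},$$
and put $\TT_a:=\emptyset$ for $a>\ell$. By the maximality of $\ell$, some $\TT_a$ is non-empty.

\begin{cla}\label{claconf} Let $\ell<m$, $T\in\TT_a$, $A'\in\oo'_a(T)$ and $b=\ell+t-a$.\\
(i) If $X\in\uu$ and $|A'\cap X|<t$, then $X\in\oo_b(T')$ for some $T'\in\TT_b$ with $T'\cap T=\emptyset$.\\
(ii) If $T'\in\TT_a$, $A''\in\oo'_a(T')$ and $|A'\cap A''|<t$, then $a=b$ and $T'\cap T=\emptyset$.
\end{cla}
\begin{proof} (i) For every $i\in[\ell]\setminus A'$ the set $A=A'-(\ell+1)+i$ belongs to $\uu$, so $|A\cap X|\ge t$. This forces $i\in X$, $\ell+1\notin X$ and $|A\cap X|=t$. There is at least one such $i$. Fix it, together with the corresponding $A$, and note that $A\cup X\supset[\ell]$. If there were $j\in T\cap X$, then $A-j+(\ell+1)\in\uu$ would meet $X$ in $t-1$ elements. So $T\cap X=\emptyset$, and $t=|A\cap X|=a+|X\cap[\ell]|-\ell$. Thus $X\in\oo_b(T')$, where $T'=X\cap[\ell+2,n]$. Finally, $X-i+(\ell+1)\in\oo'_b(T')$ meets $A$ in $t-1$ elements, so it is not in $\uu$. Hence $T'\in\TT_b$.

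(ii) Take $i\in[\ell]\setminus A''$ and put $X=A''-(\ell+1)+i\in\oo_a(T')\subset\uu$. Since $\ell+1\in A'\cap A''$, we have $|A'\cap X|\le|A'\cap A''|<t$. Now apply (i).
\end{proof}

\begin{cla}\label{clasym} We have $\ell\ge m-1$. If $\lambda\ge\varphi(c)$, then $\ell\ge m$.
\end{cla}
\begin{proof} Suppose that either $\ell\le m-2$, or $\ell=m-1$ and $\lambda\ge\varphi(c)$. Take $a$ with $\TT_a\ne\emptyset$ and put $b=\ell+t-a$.

First let $a\ne b$. Add to $\uu$ all $\oo'_a(T)$ with $T\in\TT_a$, and remove all $\oo_b(T')$ with $T'\in\TT_b$. By Claim \ref{claconf} the result is $t$-intersecting, and so
$$\theta_{\ell+1}E_\ell(a-1)\,w(\TT_a)\le E_\ell(b)\,w(\TT_b).$$
In particular, $\TT_b\ne\emptyset$ and $b\le\ell$, and the same inequality holds with $a$ and $b$ interchanged. Multiplying the two and using Proposition \ref{prop1}(ii), we get
$$\lambda^2\le\theta_{\ell+1}^2\le\rho_\ell(a)\rho_\ell(b)<\varphi\Big(\frac{\ell+t}2\Big)^2.$$
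Note that $\ell\ge t$, because $a+b\le 2\ell$, and that $\varphi$ is increasing. If $\ell\le m-2$, then $r^*\ge 1$ and $\frac{\ell+t}2\le c-1$, which contradicts Claim \ref{clanum}. If $\ell=m-1$, then $\frac{\ell+t}2<c$, which contradicts $\lambda\ge\varphi(c)$.

Now let $a=b$. Then $\ell=t+2s$ and $a=t+s$, where $0\le s<r^*$. We have $n\ge\ell+2$, and $\TT_a$ is closed under adding and deleting $n$. Let $W>0$ be the total weight of the members of $\TT_a$ that avoid $n$. For $T\in\TT_a$, add $\oo'_a(T)$ to $\uu$ if $n\in T$, and remove $\oo_a(T)$ from $\uu$ if $n\notin T$. By Claim \ref{claconf} the result is $t$-intersecting. The weight has changed by
$$\big(\theta_{\ell+1}\lambda E_\ell(a-1)-E_\ell(a)\big)W=(\theta_{\ell+1}\lambda-\gamma_s)E_\ell(a-1)W.$$
This is positive by Claim \ref{clanum}, since $\theta_{\ell+1}\ge\theta_{m-1}$. We have reached a contradiction.
\end{proof}

\subsubsection*{The case $\lambda<\varphi(c)$}

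Let $k$ be the smallest integer such that membership of $A$ in $\uu$ depends only on $A\cap[k]$. We know that $k\le n-1$.

\begin{cla}\label{claext} If $\lambda<\varphi(c)$, then $k\le m$.
\end{cla}
\begin{proof} Suppose that $k>m$. The family $\G=\{B\subset[k-1]:B\notin\uu,\ B+k\in\uu\}$ is non-empty. For $B\in\G$, lowering the peak of $B+k$ at $k$ gives $B+(k+1)\notin\uu$. So $h_B(k-1)=0$ by Claim \ref{clapeak}. This means that $k=t+2r$ for some $r>r^*$, and that every $B\in\G$ contains $t+r-1$ elements of $[k-1]$ and misses $r$ of them. Hence two members of $\G$ share at least $t$ elements, unless their union is $[k-1]$.

For $i\in[k-1]$, modify $\uu\cap 2^{[k]}$ by adding all $B\in\G$ with $i\notin B$ and removing all $B+k$ with $i\in B\in\G$. The result is $t$-intersecting. Indeed, two added sets both miss $i$. If an added set $B$ meets $X\in\uu\cap2^{[k]}$ in fewer than $t$ elements, then comparing $X$ with $B+k\in\uu$ shows that $k\in X$ and $X-k\notin\uu$. Then $X-k\in\G$ and $B\cup(X-k)=[k-1]$, so $i\in X$, and $X$ has been removed.

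Summed over all $i\in[k-1]$, the change of weight equals
$$w(\G)\big(r-\lambda(t+r-1)\big)=w(\G)(t+r-1)\big(\varphi(t+r-1)-\lambda\big).$$
It is positive, since $t+r-1\ge c$. So for some $i$ the modified family is heavier than $\uu\cap2^{[k]}$. The subsets of $[n]$ whose intersection with $[k]$ belongs to it form a $t$-intersecting family heavier than $\uu$, a contradiction.
\end{proof}

Thus $\uu$ depends only on $[m]$ and, by Claim \ref{clasym}, is invariant under permutations of $[m-1]$. Suppose that $\uu$ contains $A\subset[m]$ with $|A|\le c-1$, and put $a=|A\cap[m-1]|$. Permuting $[m-1]$, we find $A'\in\uu$ with $|A\cap A'\cap[m-1]|=\max\{0,2a-m+1\}$. If $m\notin A$, then $|A\cap A'|\le t-1$. If $m\in A$, then $a\le c-2$ and $|A\cap A'|\le\max\{1,t-2\}<t$. Both are impossible. Therefore $\uu\subset\ff_{r^*}$, and this case is finished.

\subsubsection*{The case $\lambda\ge\varphi(c)$}

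By Claim \ref{clasym}, $\uu$ is now invariant under permutations of $[m]$. Put
$$Q:=\{j\in[m,n]:j\equiv t\!\!\pmod 2\},\qquad P(A):=\{j\in Q:h_A(j)>0\}.$$

\begin{cla}\label{claP} For any $A,B\in\uu$ we have $P(A)\cap P(B)\ne\emptyset$.
\end{cla}
\begin{proof} Consider a peak of $A\in\uu$ at $i$, where either $i<m$, or $i\ge m$ and $h_A(i-1)\ne 0$. Lowering it keeps the set in $\uu$, by invariance in the first case and by Claim \ref{clapeak} in the second. It does not change $P(A)$ either, since $h_A(i)$ passes from $1$ to $-1$ only if $h_A(i-1)=0$. Lowering such peaks as long as possible, we may assume that all peaks of $A$ lie in $[m,n]$ and have height $1$. The walk starts below zero, so each positive global maximum of it is a peak. Hence $h_A\le 1$, with equality only at the points of $P(A)$. Do the same with $B$. Any witness for the resulting pair lies in $P(A)\cap P(B)$.
\end{proof}

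Put $j_0:=\max_{A\in\uu}\min P(A)\in Q$. By Claim \ref{claP},
\begin{equation}\label{eqhelly}\min P(A)\le j_0\le\max P(A)\qquad\text{for all }A\in\uu.\end{equation}
We show that the Frankl family on $[j_0]$ is at least as heavy as $\uu$.

Consider all sequences $z=(z_m,\ldots,z_n)$ with $z_m$ odd and steps $\pm1$. Let $\mathcal W$ consist of those $z$ that are positive at all points of $P(A)$ for at least one $A\in\uu$. By Claim \ref{claP}, $\mathcal W$ contains at most one of the antipodal sequences $z$ and $-z$. Choose a set $A$ according to $\mup$ and put $Z=(h_A(m),\ldots,h_A(n))$. Then $\mup(\uu)\le\Pr[Z\in\mathcal W]$. By \eqref{eqnorm},
\begin{equation}\label{eqlaw}\Pr[Z=z]=C\,\nu(z_m)\,\lambda^{z_n/2},\qquad\text{where}\quad\nu(x):=E_m\Big(c+\frac{x-1}2\Big)\lambda^{-x/2}\end{equation}
and $C$ does not depend on $z$.

\begin{cla}\label{clanu} We have $\nu(x)\le\nu(-x)$ for all odd $x>0$.
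\end{cla}
\begin{proof} Let $x=2j+1$. If $j>r^*$, then $\nu(x)=0$. Otherwise apply Proposition \ref{prop1}(ii) with $\ell=m$ to the pairs $c-i,c+i$, where $0\le i\le j$. We get
$$\frac{\nu(x)}{\nu(-x)}=\lambda^{-x}\prod_{a=c-j}^{c+j}\rho_m(a)\le\Big(\frac{\varphi(c)}\lambda\Big)^x\le 1.\qedhere$$
\end{proof}

Now fix the absolute values $|Z_m|,\ldots,|Z_n|$. The non-zero positions split into maximal intervals, and $Z$ is determined by choosing a sign for each interval. The point $j_0$ lies in one of the intervals, because $Z_{j_0}$ is odd. We claim that, conditionally on the absolute values,
\begin{equation}\label{eqcube}\Pr[Z\in\mathcal W]\le\Pr[Z_{j_0}>0].\end{equation}

Suppose that the interval of $j_0$ contains $m$ or $n$. By \eqref{eqhelly}, every $z\in\mathcal W$ is positive at some point of $[m,j_0]$ and at some point of $[j_0,n]$. So it is positive on this interval, and \eqref{eqcube} holds.

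Suppose that the interval of $j_0$ contains neither $m$ nor $n$. By \eqref{eqlaw}, the signs of the intervals are independent, and those of the intervals avoiding $m$ and $n$ are unbiased. In particular, $\Pr[Z_{j_0}>0]=1/2$. The interval containing $m$ is positive with probability at most $1/2$ by Claim \ref{clanu}. The same is true for the interval containing $n$, if there is one, because $\lambda\le 1$. The event $Z\in\mathcal W$ is increasing in every sign, so its probability does not decrease if we make all signs unbiased. After that it is at most $1/2$, since $\mathcal W$ contains at most one sequence from each antipodal pair. This proves \eqref{eqcube}.

Averaging \eqref{eqcube} over the absolute values, we obtain
$$\mup(\uu)\le\Pr[Z_{j_0}>0]=\mup\big(\ff_{(j_0-t)/2}\big).$$
This completes the proof of Theorems \ref{thm1} and \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

Let $r_0$ be the value of $r$ described in the theorem. For $t=1$ we have $\gamma_0=\theta_1$, so $r_0=0$, which is optimal by Theorem \ref{thmC}. Let $t\ge 2$. By Proposition \ref{prop2}, $\mup(\ff_s)<\mup(\ff_{s+1})$ for $s<r_0$. If $t+2s+4\le n$ and $\gamma_s\ge\theta_{t+2s+1}\theta_{t+2s+2}$, then Proposition \ref{prop3} gives
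$$\gamma_{s+1}\ge\theta_{t+2s+1}\theta_{t+2s+2}\ge\theta_{t+2s+3}\theta_{t+2s+4}.$$
By induction and Proposition \ref{prop2}, $\mup(\ff_s)$ is non-increasing for $s\ge r_0$. So the maximum is attained at $r_0$, and at no smaller $r$.

Finally, $\gamma_0=E_t(t)/E_t(t-1)=\big(\sum_{i\le t}\theta_i^{-1}\big)^{-1}$. For $\theta_i=1/(q_i-1)$ and $n\ge t+2$, the condition $r_0=0$ is therefore equivalent to \eqref{eqstar}.

\end{document}
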